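\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\mathsf{area}}
\newcommand{\den}{\mathsf{den}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Ocal}{\mathcal{O}}

\title{Bounding planar separators from below\\ via optimal triangulations of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent By the theorem of Lipton and Tarjan, every planar graph on $n$ vertices has a $2/3$-separator of size $\Ocal(\sqrt n)$. The best multiplicative constant is not known. In 1982, Djidjev showed that it is at least $1.555$, using nearly equilateral triangulations of the sphere. We prove that his bound is not tight: the constant is at least $\sqrt{8/3}\approx1.633$.
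We obtain this by determining how many vertices a triangulation needs in order to have no shortcuts with respect to a Riemannian metric. Equilateral triangulations use $2/\sqrt3$ vertices per unit of area. We show that $\pi/3+\eps$ suffice on every closed surface and that $\pi/3$ is best possible. This gives the optimal constant for deriving Riemannian systolic inequalities from discrete ones.
\end{abstract}

\section{Introduction}

Small balanced separators are the basis of divide-and-conquer on planar graphs. A \emph{separation} of an $n$-vertex graph $G$ is a partition $(X,S,Y)$ of $V(G)$ with no edge between $X$ and $Y$. If $|X|,|Y|\le\alpha n$, then $S$ is an \emph{$\alpha$-separator} of $G$. Lipton and Tarjan~\cite{LT79} proved that planar graphs have $2/3$-separators of size $\Ocal(\sqrt n)$. The hidden constant affects the applications: it enters the exponent of subexponential algorithms~\cite{LT80} and the cost of nested dissection~\cite{LRT79}.

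\subsection{The planar separator constant}

Let $c^*$ be the infimum of all $c$ such that every sufficiently large planar graph, on $n$ vertices, has a $2/3$-separator of size at most $c\sqrt n$.

\paragraph{Upper bounds.}
The proof of Lipton and Tarjan gives $c^*\le\sqrt8$. This was lowered to $\sqrt6$ by Djidjev~\cite{Dji82}, to $\sqrt{4.5}$ by Alon, Seymour, and Thomas~\cite{AST94}, and to $\sqrt{2/3}+\sqrt{4/3}\approx1.971$ by Djidjev and Venkatesan~\cite{DV97}.

\paragraph{Lower bounds.}
Djidjev~\cite{Dji82} also proved that
\[
c^*\ \ge\ \tfrac13\sqrt{4\pi\sqrt3}\ \approx\ 1.555,
\]
and we know of no later improvement. He approximates a round sphere by a fine mesh of equilateral triangles and applies the isoperimetric inequality. Both choices are hard to improve on at first sight. The sphere has no bottleneck, and the equilateral triangle has the largest area among all triangles with sides of length at most one. This suggests the following question.

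\begin{quotation}
\noindent\textsl{Are equilateral triangulations of the sphere asymptotically the hardest planar graphs to separate?}
\end{quotation}

\subsection{Graphs with larger separators}

We answer this question in the negative.

\begin{theorem}\label{th_sep}
Let $\alpha\in[1/2,1)$ and $\eps>0$. For every sufficiently large $n$, there is an $n$-vertex planar graph in which every $\alpha$-separator has at least $\big(\sqrt{12\alpha(1-\alpha)}-\eps\big)\sqrt n$ vertices. In particular, $c^*\ge\sqrt{8/3}\approx1.633$.
\end{theorem}

The same graphs work for all values of $\alpha$, because they satisfy an isoperimetric inequality on every scale.

\begin{theorem}\label{th_iso}
For every $\eps\in(0,1)$, there are a constant $K$ and infinitely many planar triangulations $G$ of maximum degree at most $K$ in which every separation $(X,S,Y)$ satisfies
\[
|S|\ \ge\ \sqrt{(12-\eps)\,\frac{|X|\,|Y|}{|V(G)|}}\;-\;K .
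\]
\end{theorem}

Djidjev's argument corresponds to the constant $2\sqrt3\,\pi\approx10.88$ in place of $12$. We stress that we do not determine $c^*$, as we prove no matching upper bound. What we do settle is the approximation problem behind these lower bounds, which we describe next.

\subsection{Main geometric result}

Suppose that we wish to triangulate a surface so that walking along $\ell$ edges never achieves more than travelling a distance $\ell$ on the surface. An equilateral mesh does this with $2/\sqrt3\approx1.155$ vertices per unit of area. The optimal density turns out to be $\pi/3\approx1.047$.

\begin{theorem}\label{th_riem}
Let $M$ be a closed Riemannian surface and let $\eps>0$. For arbitrarily large $R$, there is a triangulation of $M$ with at most $(\pi/3+\eps)R^2\area(M)$ vertices in which every closed walk with $\ell$ edges is freely homotopic to a closed curve of length at most $\ell/R$. Moreover, if $M$ is the round projective plane, then $\pi/3$ cannot be replaced by a smaller number.
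\end{theorem}

Colin de Verdi\`ere, Hubard, and de Mesmay~\cite[Theorem 3.4]{CHM15} used a statement of this kind to pass from discrete to Riemannian systolic inequalities. In their triangulations with $t$ triangles, a closed walk with $\ell$ edges has length at most $(1+\eps)\sqrt{32/\pi}\cdot\sqrt{\area(M)/t}\cdot\ell$. Theorem~\ref{th_riem} replaces $\sqrt{32/\pi}\approx3.19$ by the optimal value $\sqrt{2\pi/3}\approx1.45$, provided that the walk may first be tightened by a homotopy. This proviso is harmless for systolic inequalities. It is also essential for our construction, in which some edges are much longer than $1/R$.

The idea is to regard the triangular lattice as an anisotropic material. Its graph metric is a norm with a hexagonal unit ball, and Djidjev's argument uses only the Euclidean norm lying below it. We recover the loss by mixing thin layers of lattices of many directions and sizes, until the mixture is isotropic. Layered mixtures are known in the theory of composites as \emph{laminates}. Adding them in infinitesimal amounts is the \emph{differential scheme} of that theory (see Norris~\cite{Nor85} and Milton~\cite{Mil02}), and we borrow both ideas. The quantity that our mixing preserves is the Holmes--Thompson area~\cite{HT79}. Cossarini~\cite{Cos20} relates this area to the number of cells of square-celled surfaces, in his work on the filling area problem. For the discrete version of that problem, He~\cite{He26} recently gave triangulated fillings of a cycle with fewer vertices than an equilateral hemisphere.

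In Section~\ref{sec_tri} we derive the three theorems from one statement about polygons in the plane (Theorem~\ref{th_mosaic}), which is proved in Section~\ref{sec_proof}. Section~\ref{sec_concl} contains some open problems.

\section{Mosaics and triangulations}\label{sec_tri}

All graphs are finite and simple. Polygons are closed and have non-empty interior. We write $|v|$ for the Euclidean norm of $v\in\R^2$ and $D$ for the closed unit disk.

\subsection{Hexagonal mosaics}

A \emph{body} is a compact convex set $B\subseteq\R^2$ with non-empty interior such that $B=-B$. It defines the norm
\[
\|v\|_B=\max\{\langle\xi,v\rangle\mid\xi\in B\}.
\]
Thus $\|v\|_D=|v|$, and larger bodies define larger norms. By a \emph{hexagon} we always mean a regular hexagon centered at the origin, of any size and orientation.

Let $H$ be a hexagon with inradius $\iota$. The \emph{lattice of $H$} is a tiling of the plane by equilateral triangles whose sides have length $1/\iota$ and are perpendicular to sides of $H$. Every such side $v$ has $\|v\|_H=1$. The lattice has $2\iota^2/\sqrt3$ vertices per unit of area, while $\area(H)=2\sqrt3\,\iota^2$. We record this as follows.

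\begin{observation}\label{obs_lattice}
Every triangle of the lattice of $H$ has diameter $1$ in the norm $\|\cdot\|_H$, and this lattice has $\area(H)/3$ vertices per unit of area.
\end{observation}

\begin{definition}[Mosaics]
A \emph{mosaic} on a convex polygon $Q$ is a finite family of convex polygons, called \emph{cells}, with disjoint interiors and union $Q$, together with a hexagon $H_C$ for each cell $C$. Its \emph{cost} is $\sum_C\area(C)\cdot\area(H_C)$.

A \emph{chain} is a sequence $x_0,C_1,x_1,\dots,C_m,x_m$ of points and cells with $x_{i-1},x_i\in C_i$ for every $i$. Its \emph{length} is $\sum_{i=1}^m\|x_i-x_{i-1}\|_{H_{C_i}}$. The mosaic \emph{dominates} a body $B$ if every chain with $x_0,x_m\in\partial Q$ has length at least $\|x_m-x_0\|_B$.
\end{definition}

A single cell, with a hexagon circumscribed about $D$, dominates $D$ at cost $2\sqrt3\cdot\area(Q)$. This is the equilateral construction. All our results rest on the following improvement, whose proof we defer to Section~\ref{sec_proof}.

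\begin{theorem}\label{th_mosaic}
For every $\eta>0$, every convex polygon $Q$ has a mosaic that dominates $D$ and has cost at most $(\pi+\eta)\area(Q)$.
\end{theorem}

\subsection{From mosaics to triangulations}

A \emph{polyhedral surface} $\Sigma$ is a finite simplicial complex, homeomorphic to a closed surface, whose faces are Euclidean triangles glued isometrically along their sides. We write $\rho\Sigma$ for $\Sigma$ with all lengths multiplied by $\rho$. The next fact is standard.

\begin{lemma}\label{lem_poly}
For every closed Riemannian surface $M$ and every $\eta>0$, there are a polyhedral surface $\Sigma$ and a homeomorphism $\Sigma\to M$, smooth on each face, that changes lengths of curves by a factor between $(1+\eta)^{-1}$ and $1+\eta$. Consequently, it changes areas by a factor between $(1+\eta)^{-2}$ and $(1+\eta)^2$.
\end{lemma}

\begin{proof}
Take a smooth triangulation of $M$ and cut each triangle into $k^2$ congruent ones in its affine coordinates. Assign to each small edge its length in $M$. On a small triangle, the metric of $M$ is within a factor $1+\Ocal(1/k)$ of a constant metric. A constant metric depends linearly on the squared lengths of the three sides, and the directions of these sides do not depend on $k$. Hence, for large $k$, the assigned lengths define a Euclidean triangle whose metric is within a factor $1+\Ocal(1/k)$ of that of $M$.
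\end{proof}

\begin{lemma}\label{lem_tiles}
For every polyhedral surface $\Sigma$ and every $\eta>0$, there are positive constants $\rho,c,K$ with the following property. For every integer $N\ge1$, the surface $\rho N\Sigma$ has a subdivision into Euclidean triangles, called \emph{tiles}, and a triangulation $G_N$ with straight edges that refines it, such that
\begin{itemize}
\item[(a)] every tile has diameter at most $K$ and meets at most $K$ tiles, and $G_N$ has maximum degree at most $K$,
\item[(b)] every tile $T$ contains at most $(\pi/3+\eta)\area(T)$ vertices of $G_N$,
\item[(c)] if a walk of $G_N$ with $\ell$ edges lies in a tile $T$ and has its ends $x,y$ on $\partial T$, then $|x-y|\le\ell$, and
\item[(d)] $|V(G_N)|=cN^2+\Ocal(N)$.
\end{itemize}
\end{lemma}

\begin{proof}
For each face $F$ of $\Sigma$, fix a mosaic on $F$ as in Theorem~\ref{th_mosaic}. Let $\rho$ be large. Scale the cells by $\rho$ and keep their hexagons. This gives a mosaic on $\rho F$ that dominates $D$ and has cost at most $(\pi+\eta)\area(\rho F)$. Overlay each cell $C$ with the lattice of $H_C$, and call \emph{pieces} those intersections of $C$ with lattice triangles that have non-empty interior. The pieces are convex polygons that subdivide $\rho F$.

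Now cut each face $\rho NF$ of $\rho N\Sigma$, by lines parallel to its sides, into $N^2$ tiles. Each of them is the image of $\rho F$ under a translation or a point reflection, and we use this map to copy the mosaic and the pieces onto it. As hexagons are centrally symmetric, the copied mosaic still dominates $D$.

Declare all corners of all pieces to be vertices. They cut the boundaries of the pieces into edges. Whenever a piece has more than three vertices on its boundary, add a vertex in its interior and join it to all of them by segments. This defines the triangulation $G_N$. It is a simple graph, because its edges are segments in faces of a simplicial complex.

We count the vertices in a tile $T$, where the implicit constants depend only on $\Sigma$ and the fixed mosaics. By Observation~\ref{obs_lattice}, a cell $C$ of $T$ contains $\area(C)\area(H_C)/3+\Ocal(\rho)$ vertices of its lattice. Only $\Ocal(\rho)$ lattice triangles meet $\partial C$, and each of them accounts for $\Ocal(1)$ corners and at most one added vertex. The remaining lattice triangles inside $C$ receive no further vertices. Finally, the three tiles sharing a side with $T$ put $\Ocal(\rho)$ vertices on $\partial T$. So $T$ contains at most $\frac{\pi+\eta}{3}\area(T)+\Ocal(\rho)$ vertices. As $\area(T)$ is of order $\rho^2$, we can fix $\rho$, independently of $N$, so that (b) holds. Then (a) holds for some $K$ independent of $N$.

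Every edge contained in $T$ lies in a piece of some cell $C$ of $T$. By Observation~\ref{obs_lattice}, it has length at most $1$ in the norm $\|\cdot\|_{H_C}$. Hence a walk as in (c) gives a chain of length at most $\ell$, and (c) follows because the mosaic on $T$ dominates $D$.

Finally, all but $\Ocal(N)$ tiles are disjoint from the edges of $\rho N\Sigma$. Any two such tiles in the same face have congruent vertex sets, and (d) follows.
\end{proof}

\paragraph{Straightening.}
Let $W$ be a closed walk of $G_N$ with $\ell$ edges. For each of its edges, choose a tile containing it, and cut $W$ cyclically into maximal subwalks on which the chosen tile is constant. We call these subwalks \emph{runs}. If only one tile is chosen, then $W$ is a single run with equal ends. The \emph{straightening} of $W$ is obtained by replacing every run by the segment that joins its ends in its tile.

If there are at least two runs, then each end of a run lies in two distinct tiles, and therefore on the boundary of both. So Lemma~\ref{lem_tiles}(c) applies to every run. As tiles are convex, we obtain the following.

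\begin{observation}\label{obs_straight}
The straightening of $W$ is freely homotopic to $W$ and has length at most $\ell$.
\end{observation}

\subsection{Triangulations of Riemannian surfaces}

The \emph{face-width} of a graph embedded in a surface is the minimum number of points in which it meets a non-contractible closed curve. Randby proved that the minor-minimal embeddings of face-width $r$ in the projective plane are all related by $\Delta Y$-exchanges and have $2r^2-r$ edges. We use this in the following form.

\begin{proposition}[Randby~\cite{Ran97}]\label{pr_randby}
A graph embedded in the projective plane with face-width $r\ge2$ has at least $2r^2-r$ edges.
\end{proposition}

\noindent\textbf{Theorem~\ref{th_riem}} (\textsl{restated}). \emph{Let $M$ be a closed Riemannian surface and let $\eps>0$. For arbitrarily large $R$, there is a triangulation of $M$ with at most $(\pi/3+\eps)R^2\area(M)$ vertices in which every closed walk with $\ell$ edges is freely homotopic to a closed curve of length at most $\ell/R$. Moreover, if $M$ is the round projective plane, then $\pi/3$ cannot be replaced by a smaller number.}

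\begin{proof}
Choose $\eta>0$ with $(\pi/3+\eta)(1+\eta)^4\le\pi/3+\eps$. Take $\Sigma$ from Lemma~\ref{lem_poly} and $G_N$ from Lemma~\ref{lem_tiles}, carry $G_N$ over to $M$, and set $R=\rho N/(1+\eta)$. By Observation~\ref{obs_straight}, a closed walk with $\ell$ edges is homotopic to a curve of length at most $\ell$ in $\rho N\Sigma$, and hence of length at most $\ell/R$ in $M$. Summing Lemma~\ref{lem_tiles}(b) over all tiles gives
\[
|V(G_N)|\le(\pi/3+\eta)(\rho N)^2\area(\Sigma)\le(\pi/3+\eta)(1+\eta)^4R^2\area(M).
\]

Now let $M$ be the projective plane of curvature $1$. It has area $2\pi$, and its non-contractible closed curves have length at least $\pi$. Let $G$ be a triangulation of $M$, with $n$ vertices and face-width $r$, whose closed walks have the stated property. As all faces are triangles, a closed curve meeting $G$ in $r$ points is homotopic to a closed walk with at most $r$ edges. Hence $r\ge\pi R$. By Euler's formula and Proposition~\ref{pr_randby}, $3n-3\ge2r^2-r$. Therefore $n\ge(2\pi^2/3-o(1))R^2=(\pi/3-o(1))R^2\area(M)$ as $R\to\infty$.
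\end{proof}

\subsection{Lower bounds for separators}

For $x,y\ge0$, let $h(x,y)=xy/(x+y)$, where $h(0,0)=0$. The function $h$ is non-decreasing and $1$-Lipschitz in each variable. It also satisfies $h(\lambda x,\lambda y)=\lambda h(x,y)$ and $h(x,y)\ge\min\{x,y\}/2$.

\begin{proposition}[Isoperimetric inequality, see~\cite{BZ88}]\label{pr_iso}
Suppose that a subset of a round sphere has area $x$, that its complement has area $y$, and that its boundary consists of finitely many smooth arcs of total length $L$. Then $L^2\ge4\pi\,h(x,y)$.
\end{proposition}

A \emph{region} of a polyhedral surface is a finite union of polygons, considered up to sets of area zero. Its boundary consists of the segments that have the region on exactly one side. We treat boundaries modulo $2$, so that the boundary of a symmetric difference of regions is the sum of their boundaries.

\medskip
\noindent\textbf{Theorem~\ref{th_iso}} (\textsl{restated}). \emph{For every $\eps\in(0,1)$, there are a constant $K$ and infinitely many planar triangulations $G$ of maximum degree at most $K$ in which every separation $(X,S,Y)$ satisfies $|S|\ge\sqrt{(12-\eps)|X||Y|/|V(G)|}-K$.}

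\begin{proof}
Choose $\eta\in(0,1/2)$ and an integer $m\ge4$ such that, for $\lambda=\pi/3+\eta$,
\begin{equation}\label{eq_const}
\frac{\lambda(1+\eta)^4}{4\pi}\Big(\frac m{m-2}\Big)^2\ \le\ \frac1{12-\eps}.
\end{equation}
This is possible because the left side tends to $1/12$ as $\eta\to0$ and $m\to\infty$. Apply Lemma~\ref{lem_poly} to the unit sphere, and let $G=G_N$ be a triangulation of $\rho N\Sigma$ given by Lemma~\ref{lem_tiles}. By Proposition~\ref{pr_iso}, every region of $\rho N\Sigma$ with area $x$, complement of area $y$, and boundary of length $L$ satisfies
\begin{equation}\label{eq_iso}
L^2\ \ge\ 4\pi(1+\eta)^{-4}\,h(x,y)\ \ge\ \min\{x,y\}.
\end{equation}
In the rest of the proof, implicit constants depend on $\eps$ but not on $N$ or on the separation.

Let $(X,S,Y)$ be a separation of $G$. Let $\Omega$ be the union of the triangles of $G$ that have a vertex in $X$, and let $\Omega^c$ be the union of the other triangles. Then $X\subseteq\Omega$ and $Y\subseteq\Omega^c$. Let $E$ be the set of edges that form the boundary of $\Omega$. Every vertex is incident with an even number of edges of $E$. An end of an edge of $E$ lies on a triangle with no vertex in $X$ and on a triangle with a vertex in $X$, so it belongs to $S$. Planarity then gives $|E|\le3|S|$.

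A tile that does not meet $E$ lies inside $\Omega$ or is disjoint from it. By Lemma~\ref{lem_tiles}(a) and (b), the tiles that meet $E$ contain $\Ocal(|S|)$ vertices in total. Applying (b) to the other tiles, we get
\begin{equation}\label{eq_count}
|X|\le\lambda\,\area(\Omega)+\Ocal(|S|)\qquad\text{and}\qquad|Y|\le\lambda\,\area(\Omega^c)+\Ocal(|S|).
\end{equation}
The bound $|E|\le3|S|$ loses a factor of three, so we now shorten the boundary.

\begin{claim}\label{cl_region}
There is a region $\Omega^*$ whose boundary has length at most $\frac m{m-2}|S|$ and whose symmetric difference with $\Omega$ has area $\Ocal(|S|)$.
\end{claim}

\begin{proof}[Proof of Claim]
As long as possible, delete from $E$ the edges of a cycle with fewer than $m$ edges, and let $E'$ be what remains. At most $|S|$ cycles are deleted. Each of them has length $\Ocal(1)$, so by~\eqref{eq_iso} it bounds a disk of area $\Ocal(1)$. Let $\Omega'$ be the symmetric difference of $\Omega$ and all these disks. The boundary of $\Omega'$ is $E'$, and $\Omega'$ differs from $\Omega$ in area $\Ocal(|S|)$.

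The edges of $E'$ form a planar graph on a subset of $S$ with no cycle of length less than $m$. By Euler's formula, $|E'|\le\frac m{m-2}|S|$. All degrees in this graph are even, so $E'$ can be partitioned into cycles. Straighten each of them. A run, together with the segment that replaces it, is a closed polygonal curve in one tile. Modulo $2$, it is therefore the boundary of a region in that tile. Let $\Omega^*$ be the symmetric difference of $\Omega'$ and all these regions. It differs from $\Omega'$ in at most $|E'|$ tiles, whose total area is $\Ocal(|S|)$. Its boundary is contained in the union of the straightened cycles, which has length at most $|E'|$ by Observation~\ref{obs_straight}.
\end{proof}

Let $x$ and $y$ be the areas of $\Omega^*$ and of its complement. By~\eqref{eq_count} and Claim~\ref{cl_region}, we have $|X|\le\lambda x+\Ocal(|S|)$ and $|Y|\le\lambda y+\Ocal(|S|)$. Using the properties of $h$, and then~\eqref{eq_iso} for $\Omega^*$ and~\eqref{eq_const}, we obtain
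\[
\frac{|X||Y|}{|V(G)|}\ \le\ h(|X|,|Y|)\ \le\ \lambda\,h(x,y)+\Ocal(|S|)\ \le\ \frac{|S|^2}{12-\eps}+\Ocal(|S|).
\]
Hence $(12-\eps)|X||Y|/|V(G)|\le(|S|+K)^2$ for some $K$ that depends only on $\eps$. We may take $K$ large enough to bound the degrees as well.
\end{proof}

\noindent\textbf{Theorem~\ref{th_sep}} (\textsl{restated}). \emph{Let $\alpha\in[1/2,1)$ and $\eps>0$. For every sufficiently large $n$, there is an $n$-vertex planar graph in which every $\alpha$-separator has at least $\big(\sqrt{12\alpha(1-\alpha)}-\eps\big)\sqrt n$ vertices. In particular, $c^*\ge\sqrt{8/3}$.}

\begin{proof}
Let $\eps'>0$ be small, and consider the graphs $G_N$ from the proof of Theorem~\ref{th_iso} for $\eps'$. Take the largest $N$ with $|V(G_N)|\le n$. By Lemma~\ref{lem_tiles}(d), adding $\Ocal(\sqrt n)$ isolated vertices to $G_N$ gives a planar graph on exactly $n$ vertices.

Let $(X,S,Y)$ be a separation of this graph with $|X|,|Y|\le\alpha n$. We may assume that $|S|\le2\sqrt n$, since otherwise the bound holds. As $|X|+|Y|=n-|S|$, we have $|X||Y|\ge\alpha n\big((1-\alpha)n-|S|\big)$. The restriction $(X',S',Y')$ of the separation to $G_N$ thus satisfies $|X'||Y'|\ge\alpha(1-\alpha)n^2-\Ocal(n^{3/2})$. By Theorem~\ref{th_iso},
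\[
|S|\ \ge\ |S'|\ \ge\ \sqrt{(12-\eps')\,\alpha(1-\alpha)\,n}-\Ocal(1).
\]
This proves the bound when $\eps'$ is small and $n$ is large. For $\alpha=2/3$ we have $12\alpha(1-\alpha)=8/3$.
\end{proof}

\section{Proof for Theorem~\ref{th_mosaic}}\label{sec_proof}

For a body $B$, let $\den(B)$ be the infimum of all $c$ such that every convex polygon $Q$ has a mosaic that dominates $B$ and has cost at most $c\cdot\area(Q)$. Our goal is to show that $\den(D)\le\pi$.

\begin{observation}\label{obs_den}
Let $B$ and $B'$ be bodies, let $H$ be a hexagon, and let $r>0$.
\begin{itemize}
\item[(i)] If $B\subseteq B'$, then $\den(B)\le\den(B')$.
\item[(ii)] $\den(H)\le\area(H)$.
\item[(iii)] $\den(rB)=r^2\den(B)$.
\end{itemize}
\end{observation}

Indeed, (i) is immediate, and (ii) follows from the triangle inequality by taking a single cell. For (iii), scale every hexagon of a mosaic by $r$. By (i) and (ii), $\den(B)$ is finite for every body $B$.

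\subsection{Laminates}

Let $B_0,B_1$ be bodies, let $t\in(0,1)$, and let $u$ be a unit vector. The \emph{$(t,u)$-laminate} of $B_0$ and $B_1$ is the set
\[
\big\{(1-t)\xi_0+t\xi_1\ \big|\ \xi_0\in B_0,\ \xi_1\in B_1,\ \xi_1-\xi_0\in\R u\big\}.
\]
It is compact, convex, and symmetric, and it contains $B_0\cap B_1$. So it is a body. The proof of the next lemma adapts the classical sawtooth argument for rank-one convexity (see Dacorogna~\cite{Dac08}).

\begin{lemma}\label{lem_lam}
If $B$ is the $(t,u)$-laminate of $B_0$ and $B_1$, then $\den(B)\le(1-t)\den(B_0)+t\,\den(B_1)$.
\end{lemma}

\begin{proof}
Fix numbers $c_0>\den(B_0)$ and $c_1>\den(B_1)$, a convex polygon $Q$, and $b>0$ with $B_0\cup B_1\subseteq bD$. Let $H^*$ be a hexagon containing $3bD$. For small $\delta>0$, the set $Q'=\{x\in Q\mid\dist(x,\partial Q)\ge\delta\}$ is a convex polygon.

Cut the plane into strips perpendicular to $u$. For each integer $j$, the strip where $j\delta\le\langle x,u\rangle\le(j+t)\delta$ has \emph{type $1$}, and the strip where $(j+t)\delta\le\langle x,u\rangle\le(j+1)\delta$ has \emph{type $0$}. These strips cut $Q'$ into convex polygons, which we call \emph{layers}. On each layer $P$ of type $i$, put a mosaic that dominates $B_i$ and has cost at most $c_i\cdot\area(P)$. Cut the closure of $Q\setminus Q'$ into triangles, called \emph{margin cells}, and give each of them the hexagon $H^*$.

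This defines a mosaic on $Q$. As $\delta\to0$, the total area of the margin cells tends to $0$, and that of the layers of type $1$ tends to $t\cdot\area(Q)$. So the cost is at most $\big((1-t)c_0+tc_1+o(1)\big)\area(Q)$. It remains to prove that the mosaic dominates $B$.

Let $\xi\in B$. Write $\xi=(1-t)\xi_0+t\xi_1$ with $\xi_i\in B_i$ and $\xi_1-\xi_0=su$. Then $|\xi|\le b$ and $|s|\le2b$. Let $z\colon\R\to[0,\delta]$ be the continuous $\delta$-periodic function with $z(0)=0$ that has slope $1-t$ on $[0,t\delta]$ and slope $-t$ on $[t\delta,\delta]$. For $x\in Q$, define
\[
\varphi(x)=\langle\xi,x\rangle+s\cdot\min\big\{z(\langle x,u\rangle),\ \dist(x,\partial Q)\big\}.
\]
The function $\varphi$ is $3b$-Lipschitz, and $\varphi(x)=\langle\xi,x\rangle$ on $\partial Q$. On $Q'$, the minimum equals its first term. Hence $\varphi$ is affine on every layer. Its gradient is $\xi+(1-t)su=\xi_1$ on layers of type $1$, and $\xi-tsu=\xi_0$ on layers of type $0$.

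Consider a chain from $x_0\in\partial Q$ to $x_m\in\partial Q$. Cut it into single steps that use a margin cell and maximal subchains that use only the cells of one layer.
\begin{itemize}
\item A step from $x$ to $y$ in a margin cell has length at least $3b|y-x|\ge\varphi(y)-\varphi(x)$.
\item Consider a maximal subchain from $x$ to $y$ in a layer $P$ of type $i$. As $P$ is disjoint from $\partial Q$, maximality implies that each of $x$ and $y$ also lies in a cell that is not a cell of $P$. Thus $x,y\in\partial P$, and the subchain has length at least $\|y-x\|_{B_i}\ge\langle\xi_i,y-x\rangle=\varphi(y)-\varphi(x)$.
\end{itemize}
Summing up, the chain has length at least $\varphi(x_m)-\varphi(x_0)=\langle\xi,x_m-x_0\rangle$. As $\xi\in B$ was arbitrary, its length is at least $\|x_m-x_0\|_B$.
\end{proof}

\subsection{From hexagons to the disk}

We laminate $D$ with a small amount of a hexagon of almost the same width, in many directions one after the other. To first order, the result is again a disk. Comparing its radius with its cost gives an inequality for $\den(D)$.

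\medskip
\noindent\textbf{Theorem~\ref{th_mosaic}} (\textsl{restated}). \emph{For every $\eta>0$, every convex polygon $Q$ has a mosaic that dominates $D$ and has cost at most $(\pi+\eta)\area(Q)$.}

\begin{proof}
Fix $a>1$ and consider the hexagon of circumradius $a$ given by
\[
H=\{(x,y)\mid|x|\le a,\ |y|\le g(x)\},\qquad\text{where}\quad g(x)=\sqrt3\,\min\{a/2,\ a-|x|\}.
\]
Let $A=2\int_{-1}^1g(x)\,dx$ be the area of the part of $H$ where $|x|\le1$.

Fix an integer $k\ge1$. For $j\in\{1,\dots,k\}$, set
\[
\theta_j=2\pi j/k,\qquad v_j=(\cos\theta_j,\sin\theta_j),\qquad u_j=(-\sin\theta_j,\cos\theta_j),
\]
and let $H_j=\{xv_j+yu_j\mid(x,y)\in H\}$ be the rotation of $H$ by $\theta_j$. For small $t>0$, let $B_0=D$ and let $B_j$ be the $(t,u_j)$-laminate of $B_{j-1}$ and $H_j$. Below, implicit constants depend only on $a$ and $k$.

By Lemma~\ref{lem_lam} and Observation~\ref{obs_den}(ii), $\den(B_j)\le(1-t)\den(B_{j-1})+t\,\area(H)$ for every $j$. Therefore
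\begin{equation}\label{eq_cost}
\den(B_k)\ \le\ \den(D)+kt\big(\area(H)-\den(D)\big)+\Ocal(t^2).
\end{equation}

\begin{claim}\label{cl_disk}
There is a constant $L$, depending only on $a$, such that $B_k\supseteq rD$ for some
\[
r=1+t\Big(k\,\frac{A-\pi}{2\pi}-L\Big)-\Ocal(t^2).
\]
\end{claim}

\begin{proof}[Proof of Claim]
As $B_k$ is compact and convex, it suffices to find, for every unit vector $e=(\cos\theta,\sin\theta)$, a point $p\in B_k$ with $\langle p,e\rangle\ge r$. Write $e=x_jv_j+y_ju_j$, so that $x_j=\cos(\theta-\theta_j)$ and $y_j=\sin(\theta-\theta_j)$. Choose $\sigma_j\in\{-1,1\}$ with $\sigma_jy_j=|y_j|$.

We define points $p_j\in B_j\cap aD$, starting from $p_0=e$. Suppose that $p_{j-1}=xv_j+yu_j$ is defined. Then $|x|\le a$, and we set
\[
q_j=xv_j+\sigma_jg(x)u_j\qquad\text{and}\qquad p_j=(1-t)p_{j-1}+tq_j .
\]
We have $q_j\in H_j\subseteq aD$ and $q_j-p_{j-1}\in\R u_j$. Hence $p_j\in B_j\cap aD$ and $|p_j-p_{j-1}|\le2at$.

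It follows that $|p_{j-1}-e|=\Ocal(t)$, that is, $x=x_j+\Ocal(t)$ and $y=y_j+\Ocal(t)$. Since $g$ is Lipschitz,
\[
\langle p_j-p_{j-1},e\rangle\ =\ t\big(\sigma_jg(x)-y\big)y_j\ =\ t\,\psi(\theta-\theta_j)+\Ocal(t^2),
\]
where $\psi(\omega)=g(\cos\omega)\,|\sin\omega|-\sin^2\omega$. Summing over $j$, we get
\[
\langle p_k,e\rangle\ =\ 1+t\sum_{j=1}^k\psi(\theta-\theta_j)+\Ocal(t^2),
\]
with an error term that is uniform in $\theta$.

The substitution $x=\cos\omega$ shows that $\int_0^{2\pi}\psi(\omega)\,d\omega=A-\pi$. The function $\psi$ is $2\pi$-periodic and Lipschitz, with some constant $L_0$ that depends only on $a$. The points $\theta-\theta_j$ are equally spaced, so the sum above differs from $k(A-\pi)/2\pi$ by at most $2\pi L_0$. The claim follows with $L=2\pi L_0$.
\end{proof}

For small $t$ we have $r>0$, so Claim~\ref{cl_disk} and Observation~\ref{obs_den}(i) and (iii) give $r^2\den(D)\le\den(B_k)$. Combine this with~\eqref{eq_cost}, subtract $\den(D)$ from both sides, divide by $kt$, and let $t\to0$. The result is
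\[
\Big(\frac{A-\pi}{\pi}-\frac{2L}k\Big)\den(D)\ \le\ \area(H)-\den(D).
\]
Letting $k\to\infty$, we obtain $\den(D)\le\pi\cdot\area(H)/A$. Finally, $\area(H)/A\to1$ as $a\to1$. Thus $\den(D)\le\pi$, as required.
\end{proof}

\section{Conclusion}\label{sec_concl}

We proved that the planar separator constant is at least $\sqrt{8/3}$ (Theorem~\ref{th_sep}). Djidjev's bound has two ingredients, the round sphere and its discretization. We kept the first and replaced the second by one that is optimal as a method for all surfaces (Theorem~\ref{th_riem}). In particular, $\pi$ cannot be lowered in Theorem~\ref{th_mosaic}, because any smaller value would carry over to the projective plane.

The constant $K$ in Theorem~\ref{th_iso} depends on $\eps$, and our argument gives no useful bound on it. It would be interesting to find explicit triangulations of small maximum degree that approach the same separator size.

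The main remaining question is whether the round sphere can be improved on as well. Our proof uses roundness only through the isoperimetric inequality, and we know of no surface that does better. We therefore propose the following.

\begin{conjecture}
Every planar graph on $n$ vertices has a $2/3$-separator of size at most $\big(\sqrt{8/3}+o(1)\big)\sqrt n$.
\end{conjecture}

A natural first step is its Riemannian counterpart. Does every Riemannian $2$-sphere of area $1$ contain a set of area between $1/3$ and $2/3$ whose boundary has length at most $\sqrt{8\pi/9}$, the value for the round sphere?

\end{document}
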